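\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\wS}{\widetilde S}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hZ}{\widehat Z}
\newcommand{\eps}{\varepsilon}

\title[Anosov diffeomorphisms of open surfaces]{On Anosov diffeomorphisms of open surfaces with dense periodic points}
\author{Claude}
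\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Anosov diffeomorphisms of complete surfaces whose periodic points are dense. If one of the invariant foliations is $\R$-covered, the surface is a torus. In general it need not be: we construct topologically mixing examples on open surfaces, with bounded geometry and bounded derivatives of every order. This gives a negative answer to a question coming from the work of Rodriguez Hertz, Rodriguez Hertz and Ures.

\bigskip
\noindent{\bf Keywords:} Anosov diffeomorphisms, open surfaces, transverse foliations, global product structure.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} Primary: 37D20, 37E30; Secondary: 37C86, 57R30, 53C20.
\end{abstract}

\maketitle

\section{Introduction}

An Anosov diffeomorphism comes with a pair of transverse foliations, and much of its topology can be read from the way their leaves meet in the universal cover. For a closed surface every lifted stable leaf meets every lifted unstable leaf, a property called \emph{global product structure}. The surface is then a torus and the map is conjugate to a linear one \cite{Fr,Ne}.

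On an open surface one asks for uniform hyperbolicity with respect to a complete metric. New examples appear already in the plane, starting with the Anosov translation of White \cite{Wh}, see also \cite{GN,Ma}. They have almost no recurrence: by a theorem of Mendes \cite{Me}, an Anosov diffeomorphism of the plane has at most one non-wandering point. Recurrence entered the subject with the work of Rodriguez Hertz, Rodriguez Hertz and Ures on ergodicity of partially hyperbolic diffeomorphisms in dimension $3$. There, failure of accessibility can produce complete surfaces carrying Anosov dynamics with dense periodic points. This led to the following problem (see \cite{HHU,CHHU} and \cite{BD}).

\begin{question}
Let $f$ be an Anosov diffeomorphism of a complete surface $S$. Assume that the angle between the two foliations is bounded below, that periodic points are dense, and that their stable and unstable leaves are dense. Must $S$ be the torus?
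\end{question}

The ergodicity conjecture that motivated it has since been proved by other means \cite{FP}. On the question itself we know of two contributions. Ben Ovadia and DeWitt \cite{BD} assume uniform geometry, construct Margulis measures, and exclude open examples with global product structure. Ures and Yu \cite{UY} treat surfaces of finite type.

In this article we answer the question. We begin with a positive result, which needs no uniformity.

\begin{theorem}\label{thm.one}
Let $f$ be an Anosov diffeomorphism of a complete surface $S$ with dense periodic points. If the stable or the unstable foliation is $\R$-covered, then $S$ is a torus.
\end{theorem}

A foliation is \emph{$\R$-covered} when its lift to the universal cover has a line as leaf space. Our main result says that this hypothesis cannot be removed, even when the metric has bounded geometry and all derivatives of $f^{\pm1}$ are bounded. We call such diffeomorphisms \emph{uniform} (see Definition~\ref{def.anosov}).

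\begin{theorem}\label{thm.two}
There is a uniform Anosov diffeomorphism $f$ of a complete open surface $S$ such that:
\begin{enumerate}
\item the periodic points of $f$ are dense,
\item the stable and the unstable leaf of each periodic point are dense,
\item $f$ is topologically mixing.
\end{enumerate}
One can take $S$ of infinite genus, or homeomorphic to $\mathbb C\setminus(\{0\}\cup\{2^n:n\in\Z\})$.
\end{theorem}

The examples come from pseudo-Anosov maps. Let $\varphi$ be a pseudo-Anosov map of a closed oriented surface $\Sigma$, and assume that it fixes each point of a finite set $Z$ containing the singularities. Let $\hS\to\Sigma$ be an infinite cyclic cover with deck group $\langle T\rangle$, and let $\hZ$ be the preimage of $Z$.

\begin{theorem}\label{thm.three}
Let $f$ be a lift of $\varphi$ to $\hS$ commuting with $T$, and let $S=\hS\setminus\hZ$. There is a complete metric on $S$ making $f$ Anosov, with the lifted foliations as stable and unstable foliations, if and only if no point of $\hZ$ is periodic for $f$. In that case the metric can be chosen with bounded curvature and positive injectivity radius, so that the foliations are orthogonal and $Df$, $Df^{-1}$ are bounded.
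\end{theorem}

The proof of Theorem~\ref{thm.one} uses the method of Barbot, Fenley and Potrie \cite{BFP} for pairs of transverse foliations, which has its roots in \cite{Ba,Fe}. One maps the universal cover to the product of the two leaf spaces by a \emph{developing map}, and studies the dynamics on the boundary of the image. In the $\R$-covered case this boundary is described by two equivariant functions. A periodic point forces them to be infinite, and Theorem~\ref{thm.one} follows.

Without the $\R$-covered hypothesis, the simplest boundary point is a missing corner: the image contains a rectangle except for one vertex. This is what happens at a puncture of a flat surface. Such a puncture cannot be periodic. If it wanders, however, we can carry the coordinates of the leaf spaces along its orbit, and in these coordinates the dynamics is the identity. What remains is to find a family of complete metrics on a punctured plane in which horizontal lengths grow and vertical lengths shrink. The key point is that such a family can be matched with the flat metrics outside a disc, provided these are first enlarged by a factor $e^{\delta|t|}$ at time $t$. Since the puncture drifts to infinity, this factor can be spread over $\hS$ without losing hyperbolicity. Changing the metric on an invariant open set to make it complete is a device already used in the plane in \cite{GN}.

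Lifting Theorem~\ref{thm.two} to the universal cover and using Theorem~\ref{thm.one}, we get:

\begin{corollary}\label{cor.plane}
There is a uniform Anosov diffeomorphism of a complete plane for which neither foliation has Hausdorff leaf space.
\end{corollary}

On closed manifolds, global product structure is known under pinching conditions on the rates \cite{Br}, and it is open in general. Corollary~\ref{cor.plane} shows that uniform estimates alone cannot give it, even with one-dimensional bundles.

The article is organized as follows. Definitions and classical results are collected in \S~\ref{s.background}, and Theorem~\ref{thm.one} is proved in \S~\ref{s.rcovered}. In \S~\ref{s.drift} we find lifts with dense periodic points and wandering singularities. The local model is built in \S~\ref{s.model} and used in \S~\ref{s.global} to prove Theorem~\ref{thm.three}. At that point the Question is answered. In \S~\ref{s.uniform} we obtain the bounds on higher derivatives and prove Theorem~\ref{thm.two}.

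\section{Background}\label{s.background}

Surfaces are connected and have no boundary.

\subsection{Anosov diffeomorphisms of complete surfaces}

\begin{definition}\label{def.anosov}
A $C^1$ diffeomorphism $f$ of a complete Riemannian surface $S$ is \emph{Anosov} if it preserves two foliations $\cF^s,\cF^u$, tangent to transverse continuous line fields $E^s,E^u$, and there is $\mu>1$ such that everywhere
$$\|Df|_{E^u}\|\geq\mu,\qquad \|Df|_{E^s}\|\leq\mu^{-1}.$$
It is \emph{uniform} if in addition:
\begin{enumerate}
\item the injectivity radius is positive, and the curvature and each of its covariant derivatives are bounded,
\item $f$ and $f^{-1}$ are smooth, and their derivatives of each order are bounded in normal coordinates,
\item the angle between $E^s$ and $E^u$ is bounded below.
\end{enumerate}
\end{definition}

Leaves of a foliation of a complete surface are complete. Hence an invariant stable leaf contains a fixed point. We also recall a classical argument.

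\begin{lemma}\label{lem.dense}
If the periodic points of an Anosov diffeomorphism are dense, then their stable and unstable leaves are dense, and the diffeomorphism is topologically mixing.
\end{lemma}

\begin{proof}
Let $u$ be the unstable leaf of a periodic point $q$, and let $O$ be an open product box meeting $u$. The stable plaque of a periodic point $q'\in O$ meets $u$ at a point $w$. If $m$ is a common period of $q$ and $q'$, the points $f^{mn}(w)\in u$ converge to $q'$. Hence $O\subset\overline u$. So $\overline u$ is open and closed, and it equals $S$. Stable leaves are treated in the same way.

Let $O_1,O_2$ be nonempty open sets, and let $q\in O_1$ have period $m$. For $0\leq j<m$, the sets $f^{mn+j}(O_1)$ contain segments exhausting the unstable leaf of $f^j(q)$. Therefore they meet $O_2$ for all large $n$.
\end{proof}

\subsection{The developing map}\label{ss.dev}

Let $S$ carry two transverse foliations. Its universal cover $\wS$ is a plane. Each lifted leaf is a properly embedded line which separates $\wS$, and a path transverse to one of the lifted foliations meets each of its leaves at most once \cite{HR}. Denote the leaf spaces by $\cL^s$ and $\cL^u$. As in \cite{BFP}, the \emph{developing map}
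$$\cD:\wS\to\cL^s\times\cL^u$$
records the two leaves through a point. In dimension two it is a homeomorphism onto an open set. It is equivariant under all lifts of maps preserving the two foliations. Global product structure means that $\cD$ is onto.

\subsection{Pseudo-Anosov maps}\label{ss.pa}

Let $\Sigma$ be a closed oriented surface and $Z$ a finite subset. A pseudo-Anosov map $\varphi$ of $(\Sigma,Z)$ comes with a flat metric
$$g_0=dX^2+dY^2$$
on $\Sigma\setminus Z$, whose charts $(X,Y)$ are defined up to sign and translation. The cone angles at $Z$ are positive multiples of $\pi$, and the angle $\pi$ is allowed. In these charts $D\varphi=\pm\,\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$. Unstable leaves are horizontal and stable leaves are vertical. Positive powers of $\varphi$, and their lifts to connected finite covers, are again pseudo-Anosov.

We use two standard facts \cite{FLP}: the map $\varphi$ is topologically transitive, and a positive power of $\varphi$ is a factor of a transitive subshift of finite type. If some cone angles equal $\pi$, these facts follow by lifting a power of $\varphi$ to a finite cover ramified at all points over $Z$.

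\subsection{Diagonal metrics}

For a metric $a^2dx^2+b^2dy^2$ put
$$e_1=a^{-1}\partial_x,\qquad e_2=b^{-1}\partial_y,\qquad P=e_2(\log a),\qquad Q=e_1(\log b).$$
The connection and the curvature are given by
\begin{equation}\label{eq.curv}
\nabla_{e_1}e_1=-Pe_2,\qquad \nabla_{e_2}e_1=Qe_2,\qquad K=-\big(e_2(P)+P^2+e_1(Q)+Q^2\big).
\end{equation}

\begin{lemma}\label{lem.inj}
Let $S$ be a complete surface of bounded curvature with two transverse smooth foliations. Suppose that they are spanned by vector fields $e_1,e_2$, defined up to sign, which have bounded covariant derivative and form a frame uniformly comparable to an orthonormal one. If the lengths of homotopically nontrivial loops are bounded away from zero, then $S$ has positive injectivity radius.
\end{lemma}

\begin{proof}
Otherwise, by Klingenberg's lemma, there are arbitrarily short geodesic loops. Along such a loop the components of the unit tangent vector in the frame $(e_1,e_2)$ vary by at most a constant times the length. So for a short loop one component never vanishes, and the loop is transverse to one of the foliations. By \S~\ref{ss.dev} its lifts to $\wS$ have distinct endpoints. Thus the loop is homotopically nontrivial, a contradiction.
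\end{proof}

\section{One $\R$-covered foliation implies a torus}\label{s.rcovered}

In this section $f$ is an Anosov diffeomorphism of a complete surface $S$ with dense periodic points, and one foliation is $\R$-covered. Replacing $f$ by $f^{-1}$ if necessary, we identify $\cL^s$ with $\R$. An unstable leaf $u$ of $\wS$ projects homeomorphically onto an interval $(\alpha(u),\beta(u))$ of $\cL^s$. The image of $\cD$ is the region between the graphs of $\alpha$ and $\beta$.

\begin{proposition}\label{prop.product}
We have $\alpha\equiv-\infty$ and $\beta\equiv+\infty$. In other words, $\cD$ is onto.
\end{proposition}

\begin{proof}
Suppose first that $u$ contains a lift $z$ of a periodic point. Choose a lift $F$ of a positive power of $f$ which fixes $z$ and preserves the orientation of $\cL^s$. Let $x_0$ be the stable leaf of $z$. Since $F$ expands $u$, we have $F(x)>x$ for all $x\in(x_0,\beta(u))$.

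If $\beta(u)$ is finite, it is an $F$-invariant stable leaf, so it contains a fixed point. The unstable leaf of this point is expanded. Hence $F(x)<x$ for $x$ slightly smaller than $\beta(u)$, a contradiction. So $\beta(u)=+\infty$, and similarly $\alpha(u)=-\infty$.

Now let $u$ be arbitrary. Choose a lift of a periodic point in each component of $\wS\setminus u$. Every stable leaf meets the unstable leaves of both points, so it meets $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.one}]
By the proposition, $\cL^u$ is also a line and $\wS=\cL^s\times\cL^u$. Let $\Gamma$ be the finite index subgroup of $\pi_1(S)$ preserving the orientations of both factors.

\begin{claim}\label{claim.cyclic}
The group $\Gamma$ is neither trivial nor infinite cyclic.
\end{claim}

\begin{proof}
A lift $F$ of a positive power of $f$ has at most one fixed point. Indeed, if $z,z'$ are fixed, so is the intersection of the unstable leaf of $z$ with the stable leaf of $z'$, and this point must equal both $z$ and $z'$.

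If $\Gamma$ is trivial then $S$ is a plane, and two periodic points give a contradiction. If $\Gamma=\langle\gamma\rangle$, choose $F$ with a fixed point $z$. It normalizes $\Gamma$, so $F^2$ commutes with $\gamma$ and fixes both $z$ and $\gamma(z)$. This is again a contradiction.
\end{proof}

We show that $S$ is compact. If $\Gamma$ acts freely on $\cL^s$, it is abelian by H\"older's theorem. By the claim it is not a free group, so $\wS/\Gamma$ is closed.

Otherwise a nontrivial $\gamma\in\Gamma$ fixes a leaf $x_1\in\cL^s$. It acts freely on this leaf, and hence on $\cL^u$. The leaf $x_1$ projects to a circle in $S$, so the orbit $\Gamma x_1$ is closed and discrete in $\cL^s$. The stabilizer of $x_1$ is cyclic, so by the claim the orbit is not a single point. Let $x_2=\gamma'(x_1)$ be the successor of $x_1$ in the orbit. The images of $[x_1,x_2]$ by the powers of $\gamma'$ cover $\cL^s$, and $\gamma$ preserves $[x_1,x_2]$. If $J\subset\cL^u$ is a compact fundamental interval for $\gamma$, the translates of $[x_1,x_2]\times J$ therefore cover $\wS$.

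In both cases $S$ is closed, and so it is a torus \cite{Fr,Ne}.
\end{proof}

\section{Lifts whose singular points wander}\label{s.drift}

In this section $\varphi$ is a pseudo-Anosov map of $(\Sigma,Z)$ fixing a primitive class of $H^1(\Sigma;\Z)$. Let $\hS$ be the associated infinite cyclic cover and $T$ a generator of its deck group. Lifts of $\varphi$ exist and commute with $T$. A \emph{height function} is a continuous map $h:\hS\to\R$ with $h\circ T=h+1$.

The next proof uses the familiar description of rotation numbers by cycles of a Markov graph.

\begin{proposition}\label{prop.drift}
Some positive power of $\varphi$ fixes $Z$ pointwise and has a lift $f$ such that the periodic points of $f$ are dense in $\hS$, and none of them belongs to $\hZ$.
\end{proposition}

\begin{proof}
Passing to a power, we assume that $\varphi$ fixes $Z$ pointwise and that there is a factor map $\pi:(\Omega,\sigma)\to(\Sigma,\varphi)$. Here $\Omega$ is the space of bi-infinite paths in a finite strongly connected directed graph, and $\sigma$ is the shift.

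Fix a lift $\widehat\varphi$ and a height function $h$. Since $\Omega$ is compact and totally disconnected, $\pi$ lifts to a continuous map $\widehat\pi:\Omega\to\hS$. We have
$$\widehat\varphi(\widehat\pi(\omega))=T^{w(\omega)}\widehat\pi(\sigma\omega)$$
for a locally constant function $w:\Omega\to\Z$. After recoding, $w$ depends only on the edge at time zero. The \emph{weight} of a finite path is the sum of $w$ over its edges, and its \emph{mean} is its weight divided by its length.

\begin{claim}
There are two closed paths with different means.
\end{claim}

\begin{proof}
Suppose that all closed paths have mean $i/j$, with $j>0$. Any path can be closed by adding a bounded number of edges. So the weight of a path of length $n$ differs from $ni/j$ by a bounded amount. For $\psi=T^{-i}\widehat\varphi^{\,j}$ this gives a constant $C$ with $|h\circ\psi^n-h|\leq C$ for all $n$. If $m>2C$, the map induced by $\psi$ on $\hS/\langle T^m\rangle$ has no dense orbit. This is impossible, as that map is pseudo-Anosov.
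\end{proof}

Above each point of $Z$, the map $\widehat\varphi$ acts as a power of $T$. Choose a rational number $i/j$, with $j>0$, lying strictly between two means of closed paths and different from these finitely many exponents. Put
$$f=T^{-i}\widehat\varphi^{\,j}.$$
Above each point of $Z$, the map $f$ acts as a nontrivial power of $T$. So it has no periodic point in $\hZ$.

Give each edge the new weight $jw-i$. There are closed paths of positive and of negative new weight. Running many times around them, we find such paths based at any vertex. Now take any finite path and extend it to a closed path $c$. A positive number of copies of $c$, followed if necessary by copies of a closed path of opposite sign, is a closed path of new weight zero.

It follows that $\Omega$ has a dense set of periodic sequences $\omega$ whose period $n$ and original weight $W$ satisfy $jW=in$. For these, $f^n(\widehat\pi(\omega))=T^{jW-in}\widehat\pi(\omega)=\widehat\pi(\omega)$. The translates of $\widehat\pi(\Omega)$ cover $\hS$, so the periodic points of $f$ are dense.
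\end{proof}

\section{A model for a wandering puncture}\label{s.model}

This section is independent of the previous two. We work in $\R^2\setminus\{0\}$ with coordinates $(x,y)$, and we write
$$r=\sqrt{x^2+y^2},\qquad s=-\log r.$$
The reader should think of $x$ and $y$ as coordinates on the leaf spaces, and of the parameter $t$ below as time.

\begin{proposition}\label{prop.model}
Let $0<\delta\leq 1/2$. There are constants $0<c<C$ and smooth metrics
$$G_t=a_t^2\,dx^2+b_t^2\,dy^2\qquad(t\neq0)$$
on $\R^2\setminus\{0\}$, with $a_t,b_t$ depending only on $r$, such that:
\begin{enumerate}
\item $a_t\geq e^{t+\delta|t|}$ and $b_t\geq e^{-t+\delta|t|}$, with equalities where $r\geq e^{-|t|}$.
\item If $t<t'$, then $\log(a_{t'}/a_t)$ and $\log(b_t/b_{t'})$ lie between $c(t'-t)$ and $C(t'-t)$.
\item $a_t\geq 1/r$ and $b_t\geq1/r$ where $r\leq e^{-(1+\delta)|t|}$.
\item For each $t_0>0$, the functions $P,Q,K$ of $G_t$ are bounded uniformly in $|t|\geq t_0$.
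\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\tau_0$ with $(1+\delta)^{-1}<\tau_0<1$. Choose a smooth function $U:\R\to\R$ with $U'>0$ such that
$$U(\tau)=(1-\delta)\tau\ \text{ for }\tau\leq-1,\qquad U(-\tau_0)=1,\qquad U(\tau)=(1+\delta)\tau\ \text{ for }\tau\geq\tau_0.$$
This is possible because $(1+\delta)\tau_0>1$, and it is here that $\delta>0$ is needed. The mean slope of $U$ is larger than $1-\delta$ on $[-1,-\tau_0]$, and smaller than $1+\delta$ on $[-\tau_0,\tau_0]$. So we may also require $U'\geq1-\delta$ on the first interval and $U'\leq1+\delta$ on the second. Then
\begin{equation}\label{eq.U}
U(\tau)\geq\tau+\delta|\tau|\ \text{ for all }\tau,\qquad U(\tau)\geq1\ \text{ for }\tau\geq-\tau_0.
\end{equation}
Let $c$ and $C$ be the minimum and the maximum of $U'$. Define
$$v(s,t)=\begin{cases}s\,U(t/s)&\text{if }s>0,\\ t+\delta|t|&\text{if }s\leq0,\end{cases}
\qquad a_t=e^{v(s,t)},\qquad b_t=e^{v(s,-t)}.$$
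We have $v(s,t)=t+\delta|t|$ whenever $s\leq|t|$. In particular $v(\cdot,t)$ is smooth for $t\neq0$. With the first inequality of \eqref{eq.U}, this also gives item (1).

For fixed $s$ the function $v(s,\cdot)$ is continuous, with slopes in $[c,C]$. This gives item (2). If $s\geq(1+\delta)|t|$ then $|t/s|<\tau_0$, so $v(s,\pm t)\geq s$ by \eqref{eq.U}. This is item (3).

It remains to prove item (4). With $\tau=t/s$ we compute, for $s>0$,
$$v_s=U(\tau)-\tau U'(\tau),\qquad v_{ss}=\tau^2U''(\tau)/s.$$
Both derivatives vanish outside the region
$$\mathcal R_t=\{s>0,\ -1\leq t/s\leq\tau_0\}.$$
In $\mathcal R_t$ we have $s\geq|t|\geq t_0$. Hence $v_s$ and $v_{ss}$ are bounded uniformly in $|t|\geq t_0$.

The important fact is that $a_t$ varies only where $b_t$ is large. Indeed, in $\mathcal R_t$ we have $-t/s\geq-\tau_0$, so \eqref{eq.U} gives
\begin{equation}\label{eq.resolved}
r\,b_t\geq1\quad\text{in }\mathcal R_t.
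\end{equation}
Now
\begin{align*}
P&=b_t^{-1}\,v_s(s,t)\,s_y,\\
e_2(P)&=b_t^{-2}\Big(v_{ss}(s,t)\,s_y^2+v_s(s,t)\,s_{yy}-v_s(s,t)\,v_s(s,-t)\,s_y^2\Big).
\end{align*}
These functions vanish outside $\mathcal R_t$. Since $|s_y|\leq r^{-1}$ and $|s_{yy}|\leq r^{-2}$, they are bounded in $\mathcal R_t$ by \eqref{eq.resolved}. The symmetry $(x,y,t)\mapsto(y,x,-t)$ gives the same bounds for $Q$ and $e_1(Q)$. By \eqref{eq.curv} the curvature is bounded as well.
\end{proof}

\section{Wandering singular points produce Anosov diffeomorphisms}\label{s.global}

Here we prove Theorem~\ref{thm.three}, whose notation we keep. For $p\in\hZ$ write $f(p)=T^{k(p)}(p)$. The integer $k(p)$ depends only on the image of $p$ in $Z$.

If $k(p)=0$, a power of $f$ preserves a stable separatrix of $p$. This is a stable leaf in $S$ without a fixed point, so no complete metric makes $f$ Anosov with these foliations. From now on we assume that $k(p)\neq0$ for all $p$.

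\subsection{The metric}

Lift $g_0$ to $\hS$. Rescale it so that the closed discs $D_p$ of radius $2\lambda$ around the points $p\in\hZ$ are pairwise disjoint embedded cones. Let $B_p\subset D_p$ be the closed disc of radius $1$.

Choose a height function $h$ which is smooth on $S$ and constant on each $D_p$, with value in $\Z+\frac12$. Since $f$ commutes with $T$, the number
$$N=\sup|h\circ f-h|$$
is finite, and $|k(p)|\leq N$. Let $\chi\geq0$ be a smooth $1$-Lipschitz function on $\R$ which agrees with the absolute value outside $(-\frac12,\frac12)$. Put $\ell=\log\lambda$ and
$$\phi=\frac{\ell}{2N}\,\chi\circ h.$$
Then $\phi\geq0$, its first two derivatives are bounded in the flat charts, and
\begin{equation}\label{eq.phi}
|\phi\circ f-\phi|\leq\ell/2.
\end{equation}

To each puncture we attach two numbers:
$$t(p)=\frac{\ell\,h(p)}{k(p)},\qquad \delta(p)=\frac{|k(p)|}{2N}\in(0,1/2].$$
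They satisfy
\begin{equation}\label{eq.time}
t(f(p))=t(p)+\ell,\qquad |t(p)|\geq\frac{\ell}{2N},\qquad \phi=\delta(p)|t(p)|\ \text{ on }D_p.
\end{equation}
The function $\delta$ is $f$-invariant and takes finitely many values. For each value we fix a family $G_t$ given by Proposition~\ref{prop.model}.

Let $(X,Y)$ be flat coordinates centered at $p$. With $t=t(p)$, put
$$x=e^{-t}X,\qquad y=e^{t}Y.$$
These are local coordinates on $D_p\setminus\{p\}$, defined up to sign. As $G_t$ is invariant under changes of sign, it defines a metric on $D_p\setminus\{p\}$, whatever the cone angle. We set
$$g=G_{t(p)}\ \text{ on }D_p\setminus\{p\},\qquad g=e^{2\phi}g_0\ \text{ outside }\bigcup_pB_p.$$
The two definitions agree on the overlap. Indeed $X^2+Y^2\leq e^{2|t|}r^2$, so $r\geq e^{-|t|}$ on $D_p\setminus B_p$, and there item (1) of Proposition~\ref{prop.model} and \eqref{eq.time} give $G_t=e^{2\phi}g_0$. The same item shows that
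\begin{equation}\label{eq.larger}
g\geq e^{2\phi}g_0\geq g_0\quad\text{on }S.
\end{equation}
The metric $g$ is smooth and the two foliations are orthogonal.

\subsection{Hyperbolicity}

\begin{lemma}\label{lem.hyp}
There are constants $1<\mu<\Lambda$ such that, for the metric $g$,
$$\mu\leq\|Df|_{E^u}\|\leq\Lambda,\qquad\Lambda^{-1}\leq\|Df|_{E^s}\|\leq\mu^{-1}.$$
\end{lemma}

\begin{proof}
Let $z\in S$. Suppose first that neither $z$ nor $f(z)$ lies in a disc $B_p$. The logarithms of the two norms at $z$ are then $\pm\ell+\phi(f(z))-\phi(z)$, and we conclude by \eqref{eq.phi}.

Otherwise there is $p$ with $z\in D_p$ and $f(z)\in D_{f(p)}$. The map $f$ multiplies $|X|$ by $e^\ell$ and $|Y|$ by $e^{-\ell}$. By \eqref{eq.time}, it preserves $|x|$ and $|y|$. So, with $t=t(p)$, the two norms are $a_{t+\ell}/a_t$ and $b_{t+\ell}/b_t$, evaluated at the same value of $r$. We conclude by item (2) of Proposition~\ref{prop.model}.
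\end{proof}

\subsection{Completeness and bounded geometry}

\begin{lemma}\label{lem.geom}
The metric $g$ is complete, with bounded curvature and positive injectivity radius. The unit vector fields $e_1\in E^u$ and $e_2\in E^s$ have bounded covariant derivative.
\end{lemma}

\begin{proof}
By \eqref{eq.larger}, a path of finite $g$-length converges in $\hS$. Near a puncture, item (3) of Proposition~\ref{prop.model} gives
\begin{equation}\label{eq.cyl}
g\geq r^{-2}(dx^2+dy^2)\quad\text{where }r\leq r_p:=e^{-(1+\delta(p))|t(p)|}.
\end{equation}
So the limit is not a puncture, and $g$ is complete.

The functions $P,Q,K$ are bounded on the discs $D_p$, by item (4) and \eqref{eq.time}. They are bounded elsewhere because $\phi\geq0$ and the first two derivatives of $\phi$ are bounded. By \eqref{eq.curv} and Lemma~\ref{lem.inj}, it only remains to bound from below the length of a homotopically nontrivial loop $\zeta$.

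The flat metric on $\hS$ is cocompact. So by \eqref{eq.larger}, if $\zeta$ is short enough, it lies in some $D_p$ and winds around $p$. In particular it meets both $\{x=0\}$ and $\{y=0\}$. Exchanging the roles of $x$ and $y$ if necessary, assume that $t=t(p)>0$.

Suppose that $\zeta$ contains a point with $r\leq r_p/2$. By \eqref{eq.cyl}, its length is at least $\log2$ if it leaves $\{r\leq r_p\}$, and at least $\pi$ if it does not.

Suppose now that $r>r_p/2$ along $\zeta$. Then $\zeta$ joins a point with $x=0$ to a point with $|x|>r_p/2$. By item (1), $a_t\geq1/r_p$ on all of $D_p\setminus\{p\}$. So the length of $\zeta$ is at least $1/2$.
\end{proof}

Lemmas~\ref{lem.hyp} and \ref{lem.geom} complete the proof of Theorem~\ref{thm.three}. For the lift given by Proposition~\ref{prop.drift}, Lemma~\ref{lem.dense} shows that all the hypotheses of the Question hold on the open surface $S$.

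\section{The uniform case}\label{s.uniform}

The map $f$ of the previous section is smooth, but we have bounded only its first derivative. We now replace it by a conjugate map for which all derivatives are bounded.

\begin{proposition}\label{prop.smooth}
Let $(S,g,f)$ be as in \S~\ref{s.global}. There are a complete metric $g'$ on $S$ and a uniform Anosov diffeomorphism $f'$ of $(S,g')$ which is topologically conjugate to $f$.
\end{proposition}

We obtain $f'$ by averaging, and the conjugacy by the usual shadowing argument. Some care is needed because $Df$ need not be uniformly continuous, so that $f'$ need not be $C^1$-close to $f$. Convexity takes the place of closeness.

\subsection{Charts}

We use Abresch's smoothing theorem \cite[Theorem 1.12]{CFG}. Given a complete metric $g$ of bounded curvature and $\theta>0$, it provides a metric $g'$ such that
$$e^{-\theta}g\leq g'\leq e^{\theta}g,\qquad|\nabla'-\nabla|\leq\theta,$$
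and such that the curvature of $g'$ and each of its covariant derivatives are bounded. We fix $g'$ with $e^{2\theta}<\mu$. By Lemmas~\ref{lem.inj} and \ref{lem.geom}, it has positive injectivity radius.

From now on distances and exponential maps refer to $g'$, while $(e_1,e_2)$ still denotes the $g$-orthonormal frame. The \emph{chart at $z$} is
$$(\xi,\eta)\mapsto\exp_z\big(\xi e_1(z)+\eta e_2(z)\big).$$
It is defined on a ball of fixed radius, where the coefficients of $g'$ have bounded derivatives of each order. There $e_1,e_2$ differ from the coordinate vector fields by $O(|\xi|+|\eta|)$. Here and below, implied constants do not depend on $z$.

Consider the compact convex set of matrices
$$\cK=\big\{\mathrm{diag}(A,B):\ \mu\leq A\leq\Lambda,\ \Lambda^{-1}\leq B\leq\mu^{-1}\big\}.$$
We say that a $C^1$ map $\psi:S\to S$ is \emph{$\nu$-diagonal} if at each point the matrix of $D\psi$ in the frames $(e_1,e_2)$ is $\nu$-close to $\cK$, for a suitable choice of signs. By Lemma~\ref{lem.hyp}, $f$ is $0$-diagonal. When $\nu$ is small, continuity shows that the signs can be chosen consistently on each small ball.

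\subsection{Shadowing}

\begin{lemma}\label{lem.shadow}
There are $\nu,\varrho>0$ and $L\geq1$ with the following property. Let $\psi$ be a $\nu$-diagonal diffeomorphism, and let $(z_n)_{n\in\Z}$ satisfy $d(\psi(z_n),z_{n+1})\leq\kappa\leq\varrho/L$. Then there is a unique point $w$ with $d(\psi^n(w),z_n)\leq\varrho$ for all $n$. Moreover $d(\psi^n(w),z_n)\leq L\kappa$ for all $n$.
\end{lemma}

\begin{proof}
Write $(\psi_n^1,\psi_n^2)$ for $\psi$ in the charts at $z_n$ and $z_{n+1}$. Choosing the signs of the frames inductively, its derivative on $[-2\varrho,2\varrho]^2$ is $O(\nu+\varrho)$-close to $\cK$. On sequences $(\xi_n,\eta_n)$ in this square define an operator $\Theta$ by
$$\xi_n'=\xi_n-\Lambda^{-1}\big(\psi^1_n(\xi_n,\eta_n)-\xi_{n+1}\big),\qquad \eta_n'=\psi^2_{n-1}(\xi_{n-1},\eta_{n-1}).$$
Its fixed points are the orbits of $\psi$ which stay in the squares. For the supremum norm, its Lipschitz constant is at most
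$$\max\Big\{1-\frac{\mu-1}{\Lambda},\ \frac1\mu\Big\}+O(\nu+\varrho).$$
This is smaller than $1$ when $\nu$ and $\varrho$ are small. Also $\|\Theta(0)\|=O(\kappa)$. So for $L$ large $\Theta$ preserves its domain, and it has a unique fixed point, of norm $O(\kappa)$.
\end{proof}

\subsection{Averaging}

\begin{lemma}\label{lem.average}
For small $\eps>0$ there is a smooth map $f_\eps:S\to S$ which is $O(\eps)$-diagonal, is at distance $O(\eps)$ from $f$, and has bounded derivatives of each order.
\end{lemma}

\begin{proof}
We use the Riemannian center of mass, as in \cite{Ka}. Let $m\geq0$ be a smooth radial function supported in the unit disc of $\R^2$, with integral $1$. We view it on each tangent plane of $(S,g')$. Let $f_\eps(z)$ be the center of mass of the image of $m(V)\,dV$ under $V\mapsto f(\exp_z\eps V)$. This measure is supported within distance $O(\eps)$ of $f(z)$, so $d(f_\eps(z),f(z))=O(\eps)$. The point $w=f_\eps(z)$ is the unique solution near $f(z)$ of
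$$\Psi(z,w):=\int\exp_w^{-1}\big(f(\exp_z\eps V)\big)\,m(V)\,dV=0.$$

Fix $z_0$, and work in the charts at $z_0$ and $f(z_0)$. Trivialize $TS$ near $z_0$ by a $g'$-orthonormal frame with bounded derivatives. The derivative of $\exp_z\eps V$ with respect to $z$ is $I+O(\eps)$. For points $w,w'$ at distance $O(\eps)$, the derivatives of $\exp_w^{-1}(w')$ with respect to $w$ and $w'$ are $-I+O(\eps)$ and $I+O(\eps)$. As $Df$ is bounded, the implicit function theorem gives
$$Df_\eps(z_0)=\int Df(\exp_{z_0}\eps V)\,m(V)\,dV+O(\eps).$$
For one choice of signs at $z_0$ and $f(z_0)$, all matrices under the integral are $O(\eps)$-close to $\cK$. Since $\cK$ is convex, so is their average. Hence $f_\eps$ is $O(\eps)$-diagonal.

Finally, take $z'=\exp_z\eps V$ as variable of integration. Then $\Psi$ is the integral of $\exp_w^{-1}(f(z'))$ against a smooth kernel in $(z,z')$, and $f$ is never differentiated when we differentiate $\Psi$. So for fixed $\eps$ the derivatives of $\Psi$ of each order are bounded. Since $\partial_w\Psi=-I+O(\eps)$, the same holds for $f_\eps$.
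\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.smooth}]
Let $f'=f_\eps$ with $\eps$ small. Its derivative is invertible, with bounded inverse. As $S$ is complete, $f'$ is a covering map. It is homotopic to $f$, so it is a diffeomorphism. By the inverse function theorem, the derivatives of each order of its inverse are bounded.

The matrices of $\cK$ send a thin cone around $e_1$ strictly inside itself and expand its vectors. Their inverses do the same around $e_2$. For small $\eps$ these properties hold uniformly for $Df'$, and the expansion also holds for $g'$ by the choice of $\theta$. The cone criterion and the Hadamard--Perron theorem \cite[\S 6.2]{KH}, applied in our charts, give a hyperbolic splitting inside the cones and the two invariant foliations. So $f'$ is a uniform Anosov diffeomorphism.

Let $\kappa=\sup_zd(f(z),f'(z))$. We may assume that $f'$ is $\nu$-diagonal and that $2L\kappa\leq\varrho$. By Lemma~\ref{lem.shadow}, the $f$-orbit of a point $z$ stays within distance $L\kappa$ of the $f'$-orbit of a unique point $H(z)$. Uniqueness gives $H\circ f=f'\circ H$. The map $H$ has closed graph and moves points a bounded distance, so it is continuous.

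Exchanging $f$ and $f'$ gives a continuous map $H'$. The $f$-orbits of $z$ and $H'(H(z))$ stay within distance $2L\kappa\leq\varrho$, so $H'\circ H$ is the identity by uniqueness. The same argument applies to $H\circ H'$. Therefore $H$ is a conjugacy.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem~\ref{thm.two}]
Let $\varphi$ be a pseudo-Anosov map of $(\Sigma,Z)$ acting trivially on $H^1(\Sigma;\Z)\neq0$. Apply Proposition~\ref{prop.drift}, then Theorem~\ref{thm.three}, and then Proposition~\ref{prop.smooth}. We obtain a uniform Anosov diffeomorphism of $S=\hS\setminus\hZ$ with dense periodic points. Items (2) and (3) follow from Lemma~\ref{lem.dense}.

Thurston \cite{Th} constructed such maps $\varphi$ on closed surfaces of genus at least two. For these, $S$ has infinite genus.

For the planar example, let $\Sigma$ be a torus and $Z=\{p_1,p_2\}$. Push $p_2$ along a filling loop of $\Sigma\setminus\{p_1\}$. By a theorem of Kra \cite{Kr}, the resulting mapping class of $(\Sigma,Z)$ is pseudo-Anosov. It acts trivially on $H^1(\Sigma;\Z)$, being isotopic to the identity in $\Sigma$. Now $\hS$ is an open annulus and $\hZ$ is a closed discrete set accumulating on both ends. Hence $S$ is homeomorphic to $\mathbb C\setminus(\{0\}\cup\{2^n:n\in\Z\})$.
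\end{proof}

\begin{remark}
In \cite{HHU,CHHU} the surfaces arise immersed in a $3$-manifold. Being immersed is no obstruction. Compose $S\to\Sigma\setminus Z$ with an embedding in $\R^3$ which is Lipschitz for $g_0$, and rescale. By \eqref{eq.larger} this gives a strictly short immersion. The Nash--Kuiper theorem \cite{Ku} then provides a $C^1$ isometric immersion of $S$ in $\R^3$, and so in a flat $3$-torus. We do not claim that the dynamics extends to the ambient manifold.
\end{remark}

\end{document}
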